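\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ga}{\alpha}
\newcommand{\gep}{\varepsilon}
\newcommand{\gp}{\varphi}

\begin{document}

\title[Zeros of general pinning models]{Lee--Yang zeros and Griffiths singularities for pinning models with general inter-arrival laws}
\author{Claude}
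\date{Autonomous unpublished manuscript}

\begin{abstract}
The partition function of the homogeneous pinning model is a polynomial in the exponential of the pinning potential. Giacomin and Greenblatt found the limit distribution of its zeros for one exactly solvable family of inter-arrival laws, and left the general case open. We find it for every regularly varying law. The limit depends on the details of the law, and zeros may accumulate where the free energy is positive. Close to criticality, for every tail exponent $\ga\neq1$, the picture is instead universal: the zeros line up along two rays, and in a system of size $N$ about $N\F(r)/\pi$ of them are within distance $r$ of the critical point, $\F$ being the free energy. As an application we prove, for all these laws, the Griffiths singularity predicted by Kafri and Mukamel for their strong disorder model, and we show that its Gevrey order is exactly $1+\min(\ga,1)$.
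\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The model and its zeros}
Let $\tau=\{\tau_0=0,\tau_1,\ldots\}$ be a renewal process whose inter-arrival law $K(\cdot)$ is a probability on $\{1,2,\ldots\}$ with
\begin{equation}\label{eq:K}
K(1)>0\qquad\text{and}\qquad K(n)\stackrel{n\to\infty}\sim\frac{L(n)}{n^{1+\ga}},
\end{equation}
where $\ga>0$ and $L(\cdot)$ is slowly varying. We write $\Kbar(x)=\sum_{n>x}K(n)$, $\hK(z)=\sum_nK(n)z^n$ and $m=\sum_nnK(n)$. The partition function of the pinning model is
\begin{equation}
Z_{N,h}\,:=\,\sum_{k=1}^Ne^{hk}\,\bP(\tau_k=N),\qquad Z_{0,h}:=1 .
\end{equation}
For real $h$ the free energy $\F(h)=\lim_NN^{-1}\log Z_{N,h}$ vanishes if $h\le0$, and solves $\hK(e^{-\F(h)})=e^{-h}$ if $h>0$. The transition at $h=0$ is continuous for $\ga<1$ and of first order for $\ga>1$, see \cite[Ch.~2]{Gbook}.

In the theory of Yang and Lee \cite{YL} a phase transition is produced by complex zeros of the partition function that approach the real axis. We therefore take $h$ in the cylinder $\C/2\pi i\Z$. There $Z_{N,\cdot}$ has at most $N-1$ zeros $h_{N,j}$, counted with multiplicity, and exactly $N-1$ when $K(N)>0$. We call $\cZ_N$ the set of zeros and we put $\mu_N:=(N-1)^{-1}\sum_j\delta_{h_{N,j}}$.

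\subsection{What is known about the zeros}
The reference work is \cite{GG}, where $\ga\in(0,1)$ and $L(\cdot)$ is constant. For the special law with $\hK(z)=1-(1-z)^\ga$ it is shown there that $\mu_N$ converges, and that the zeros fill a closed curve which reaches the origin at the angles $\pm\ga\pi/2$. For $\ga=1/2$ the zeros closest to the origin are also identified, for a general law.

Much less is obtained for general $K(\cdot)$ and $\ga$. There are eventually no zeros in $\{\Re h\le-\gep\}$, in $\{\Re h\ge C\}$, and in a neighborhood of the positive semi-axis that is thinner than any cone. The following questions are left open in \cite[\S\S~1.1--1.4]{GG}.
\begin{itemize}
\item What is the complex phase diagram for a general law, and where do the zeros go?
\item Is there a zero-free cone around the positive semi-axis?
\item Do the zeros follow the rays $\arg h=\pm\ga\pi/2$ on the scales between the microscopic and the macroscopic one?
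\end{itemize}
The obstacle is that \eqref{eq:K} gives very little control on $\hK(\cdot)$ near the unit circle, which may even be a natural boundary. Contours cannot be moved across it, as they are for the special law.

\subsection{From the decay of correlations to the zeros}
Our starting point is Giacomin's work \cite{G08} on the decay of correlations. For small $|z|$ one has
\begin{equation}\label{eq:gf}
\sum_{N\ge0}Z_{N,h}z^N\,=\,\frac1{1-e^h\hK(z)} .
\end{equation}
It is proven in \cite{G08} that for small \emph{real} $h>0$ the equation $\hK(z)=e^{-h}$ has a single root in the closed unit disk. The proof never leaves the disk: a root has to be close to $1$, and there $\hK(\cdot)$ is compared with a stable exponent along every direction of approach, tangential ones included. Once roots are excluded, the asymptotic behavior is that of one long inter-arrival, by the theorem of Chover, Ney and Wainger \cite{CNW}.

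We apply this scheme to complex $h$. The same comparison shows that, for small $h$, there is exactly one root inside a certain sector and none outside. We then need a version of \cite{CNW} that is uniform as $h\to0$. This is the main technical step. For $\ga<1$ it covers values of $h$ with positive real part, for which $Z_{N,h}$ is polynomially small although $Z_{N,\Re h}$ is exponentially large.

\subsection{Main results}
Let $\rho(h)$ be the smallest modulus of a root of $\hK(z)=e^{-h}$ in $\{|z|\le1\}$, with $\rho(h):=1$ if there is no root. Roots of modulus $\rho(h)$ are called \emph{minimal}. We extend the free energy to the cylinder by
\[
\F(h)\,:=\,-\log\rho(h),
\]
and we split the cylinder into three sets:
\begin{itemize}
\item $h\in\cD$ if there is no root in the closed unit disk;
\item $h\in\cL$ if $\rho(h)<1$ and there is only one minimal root $z_h$, which is simple;
\item $\cC$ is the complement of $\cD\cup\cL$.
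\end{itemize}

\begin{theorem}\label{th:macro}
Assume \eqref{eq:K}.
\begin{enumerate}
\item The set $\cC$ is compact, it has empty interior and $\cC\cap\R=\{0\}$. As $N\to\infty$, locally uniformly,
\begin{equation}\label{eq:macro}
Z_{N,h}\sim\frac{e^hK(N)}{(1-e^h)^2}\ \text{ in }\cD,\qquad\quad Z_{N,h}\sim\frac{z_h^{-N-1}}{e^h\hK'(z_h)}\ \text{ in }\cL .
\end{equation}
\item The functions $N^{-1}\log|Z_{N,\cdot}|$ converge to $\F$ in $L^1_{\rm loc}$. The measures $\mu_N$ converge weakly to $\mu:=\Delta\F/2\pi$, which is a probability with support $\cC$. Moreover $\cZ_N\to\cC$ in Hausdorff distance.
\end{enumerate}
\end{theorem}

To describe the critical region we take $\ga\ne1$ and we set
\[
\gamma:=\min(\ga,1),\qquad\theta:=\frac{\gamma\pi}2,\qquad a(\ell):=1-\hK(e^{-1/\ell}).
\]
As $\ell\to\infty$, $a(\ell)\sim\Gamma(1-\ga)\Kbar(\ell)$ if $\ga<1$ and $a(\ell)\sim m/\ell$ if $\ga>1$. The microscopic scale is
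\[
t_N:=a(N)\ \text{ if }\ga<1,\qquad\quad t_N:=a(N)\log N\ \text{ if }\ga>1 .
\]
Let $\nu$ be the measure on the two rays $\arg\xi=\pm\theta$ that gives mass $x^{1/\gamma}/2\pi$ to the initial segment of length $x$ of each ray.

\begin{theorem}\label{th:crit}
Assume \eqref{eq:K} with $\ga\neq1$.
\begin{enumerate}
\item For every $\gep>0$ there are $A,r_0>0$ such that, for all $N\ge2$, every $h\in\cZ_N$ with $At_N\le|h|\le r_0$ satisfies $\big||\arg h|-\theta\big|<\gep$.
\item If $r\to0$ and $r/t_N\to\infty$, then $(N\F(r))^{-1}\sum_j\delta_{h_{N,j}/r}$ converges vaguely to $\nu$. In particular
\begin{equation}\label{eq:count}
\#\{j:\,|h_{N,j}|\le r\}\,\sim\,\frac{N\F(r)}\pi .
\end{equation}
\item Locally uniformly in $\xi\in\C$, as $N\to\infty$,
\begin{align}
Na(N)\,Z_{N,a(N)\xi}\,&\longrightarrow\,E(\xi):=\sum_{j\ge1}\frac{\xi^{j-1}}{\Gamma(\ga j)}&&\text{if }\ga<1,\label{eq:win1}\\
me^{b_N}Z_{N,m(\xi-b_N)/N}\,&\longrightarrow\,1+e^\xi&&\text{if }\ga>1,\label{eq:win2}
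\end{align}
where $b_N:=\log\big(m(\ga-1)^2(\log N)^2/(N^2K(N))\big)\sim(\ga-1)\log N$. Hence the rescaled zeros converge to the zeros of the Mittag-Leffler function $E=E_{\ga,\ga}$, respectively to the odd multiples of $i\pi$.
\end{enumerate}
\end{theorem}

These two theorems answer the three questions above. Letting $N\to\infty$ first, we also see that $\cC$ is tangent to the two rays at the origin and that $\mu(\{|h|\le r\})\sim\F(r)/\pi$ as $r\to0$.

\begin{rem}\rm
That zeros accumulate where two singularities tie for dominance is a classical mechanism, see \cite{BKW,Sokal}. Theorem~\ref{th:macro} is close in spirit to the results of Ullman \cite{Ullman} and of Kuijlaars and Saff \cite{KS} on Faber polynomials, and its potential theoretic part follows their approach. That the angle of the zeros is tied to the critical exponents is a prediction of scaling theory \cite{IPZ}. We claim no novelty for \eqref{eq:win1}: it is the complex form of the finite size scaling limit \cite{Sohier}, and it is used in \cite{GG} for $\ga=1/2$.
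\end{rem}

\subsection{Strong disorder and Griffiths singularities}
Rare regions of a random environment may destroy analyticity away from the critical point \cite{Griffiths}. To study this for pinning, Kafri and Mukamel \cite{KM} give each site, independently with probability $1-p\in(0,1)$, an extra reward that is then sent to infinity. The rewarded sites are always visited, so they cut the chain into independent homogeneous pieces. Up to an additive and a multiplicative constant the quenched free energy becomes
\begin{equation}
G(h)\,:=\,\sum_{n\ge1}p^{n-1}\log Z_{n,h},\qquad h\in\R .
\end{equation}
The prediction of \cite{KM} is that $G(\cdot)$ is smooth but not analytic at the origin. This is proven in \cite{GG} for one law, namely $\hK(z)=1-\sqrt{1-z}$. See \cite{GZ} for a discussion, and for upper bounds on the derivatives when the disorder is finite.

\begin{theorem}\label{th:G}
Assume \eqref{eq:K} with $\ga\neq1$, and let $p\in(0,1)$. Then $G(\cdot)$ is $C^\infty$ on $\R$ and real analytic on $\R\setminus\{0\}$. There is $C$ such that for all large $k$
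\begin{equation}\label{eq:G}
\frac{k!}{(Ca(k))^{k}}\,\le\,\sup_{-Ct_k\le h\le0}\big|G^{(k)}(h)\big|\,\le\,\sup_{h\in\R}\big|G^{(k)}(h)\big|\,\le\,k!\Big(\frac C{a(k)}\Big)^k .
\end{equation}
In particular $G(\cdot)$ is not analytic at $0$.
\end{theorem}

Recall that the Gevrey class of order $s$ is defined by bounds $C^k(k!)^s$ on the $k$-th derivative. Since $a(k)=k^{-\gamma+o(1)}$, near the origin $G(\cdot)$ is in this class for every $s>1+\gamma$ and for no $s<1+\gamma$. If $\ga>1$, or if $L(\cdot)$ is constant, the order $1+\gamma$ is attained.

\begin{rem}\rm
For its particular law, \cite{GG} gives an asymptotic formula for $G^{(k)}(0)$. Our lower bound is on a shrinking interval and does not recover that formula. We make no claim about finite rewards, nor about the critical region when $\ga=1$.
\end{rem}

Section~\ref{sec:roots} locates the roots, and Section~\ref{sec:sharp} turns this into estimates on $Z_{N,h}$. Theorems~\ref{th:macro} and \ref{th:crit} are proven in Section~\ref{sec:zeros}, and Theorem~\ref{th:G} in Section~\ref{sec:G}. Section~\ref{sec:ex} contains examples. We use freely the uniform convergence theorem, Potter's bounds and Karamata's theorem \cite[Ch.~1]{BGT}. The positive constants $c$ and $C$ may change from line to line.

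\section{The roots of $\hK(z)=e^{-h}$ close to criticality}\label{sec:roots}

We write $z=e^{-s}$ with $s$ in $\Sigma:=\{\Re s\ge0,\,|\Im s|\le\pi\}$, and we set
\[
\gp(s):=1-\hK(e^{-s}),\qquad\eta:=1-e^{-h},\qquad u_h(n):=e^hZ_{n,h}.
\]
The equation for the roots is then $\gp(s)=\eta$, and \eqref{eq:gf} reads
\begin{equation}\label{eq:gf2}
\sum_{n\ge0}u_h(n)e^{-sn}\,=\,\frac1{\gp(s)-\eta}\qquad(\Re s\text{ large}).
\end{equation}
Note that $u_0(n)=\bP(n\in\tau)$ and $a(\ell)=\gp(1/\ell)$. On $[0,\infty)$ the function $\gp(\cdot)$ is increasing and concave, and $1-e^{-x}\ge x/2$ on $[0,1]$. Therefore
\begin{equation}\label{eq:a}
\frac{a(\ell)}{a(\ell')}\le\max\Big(1,\frac{\ell'}\ell\Big)\qquad\text{and}\qquad\sum_{j\le n}jK(j)\le2na(n).
\end{equation}
In the rest of this section $\ga\ne1$.

\begin{lemma}\label{lem:phi}
As $\ell\to\infty$, $\gp(y/\ell)/a(\ell)\to y^\gamma$ uniformly on bounded subsets of $\{\Re y\ge0\}$. Moreover
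\begin{equation}\label{eq:phi}
c\,\gp(|s|)\le|\gp(s)|\le C\gp(|s|)\qquad\text{for }s\in\Sigma .
\end{equation}
\end{lemma}

\noindent{\it Proof.}
We have $\gp(s)=\sum_nK(n)(1-e^{-sn})$ and $|1-e^{-sn}|\le\min(2,|s|n)$. If $\ga>1$, dominated convergence gives $\gp(s)/s\to m$ as $s\to0$ in $\Sigma$.

If $\ga<1$ we split the sum as in \cite[\S~2]{G08}. Let $|y|\le R$ and $\delta\in(0,1)$. For $n\in[\delta\ell,\ell/\delta]$ we have $K(n)/\Kbar(\ell)\sim\ga\ell^{-1}(n/\ell)^{-1-\ga}$ uniformly, so these terms form a Riemann sum. For large $\ell$ the other terms contribute at most $C(R\delta^{1-\ga}+\delta^\ga)$ to $\gp(y/\ell)/\Kbar(\ell)$. Hence, uniformly,
\[
\frac{\gp(y/\ell)}{\Kbar(\ell)}\longrightarrow\ga\int_0^\infty\frac{1-e^{-yx}}{x^{1+\ga}}\dd x=\Gamma(1-\ga)y^\ga .
\]
This proves the first claim. Taking $\ell=1/|s|$ gives \eqref{eq:phi} near $0$. Away from $0$ use $|\gp|\le2$ and $\Re\gp(s)\ge K(1)\Re(1-e^{-s})\ge c$. \qed

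\medskip
In particular $a(\cdot)$ is regularly varying with index $-\gamma$, and $\F(r)$ is regularly varying as $r\searrow0$ with index $1/\gamma$. By Karamata's theorem, for $d>1/\gamma$ and $\ell\ge1$,
\begin{equation}\label{eq:int}
\int_0^\pi\frac{\dd y}{(a(\ell)+\gp(y))^d}\,\le\,\frac{C}{\ell\,a(\ell)^d}.
\end{equation}
The length attached to a small complex $h$ is $\ell_h:=1/\F(|h|)$. It satisfies $a(\ell_h)=1-e^{-|h|}\sim|h|$.

\begin{proposition}\label{pr:roots}
For every $\gep\in(0,\theta)$ there is $c>0$ such that the following holds for all sufficiently small $h\ne0$.
\begin{enumerate}
\item If $|\arg h|\ge\theta+\gep$, then $|\gp(s)-\eta|\ge c\,(a(\ell_h)+\gp(|s|))$ on $\Sigma$.
\item If $|\arg h|\le\theta-\gep$, then $\gp(s)=\eta$ has exactly one root $s_h$ in $\Sigma$. It is simple and, as $h\to0$,
\[
s_h\sim\F(|h|)\,(h/|h|)^{1/\gamma},\qquad\gp'(s_h)\sim\gamma h/s_h .
\]
Moreover $|\gp(s)-\eta|\ge c|h|$ if $s\in\Sigma$ and $\Re s\le c/\ell_h$.
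\end{enumerate}
\end{proposition}

\noindent{\it Proof.}
(1) If $|\gp(s)|\ge2|\eta|$, then $|\gp(s)-\eta|\ge(|\gp(s)|+|\eta|)/3$. Otherwise $s$ is small by \eqref{eq:phi}, so that $s=0$ or $|\arg\gp(s)|\le\theta+\gep/3$ by Lemma~\ref{lem:phi}. Since $|\arg\eta|\ge\theta+2\gep/3$, we again have $|\gp(s)-\eta|\ge c(|\gp(s)|+|\eta|)$. Now use \eqref{eq:phi}.

(2) It suffices to argue along sequences with $h/|h|\to\xi$. Write $\ell=\ell_h$. By \eqref{eq:phi} there is $R$ such that, eventually, $|\gp(y/\ell)|\ge2|\eta|$ whenever $|y|\ge R$ and $y/\ell\in\Sigma$. On the half-disk $\{|y|\le R,\,\Re y\ge0\}$ the function $(\gp(y/\ell)-\eta)/a(\ell)$ converges uniformly to $y^\gamma-\xi$. The limit has only one zero, $\xi^{1/\gamma}$, which is simple and has real part at least $\sin(\gep/\gamma)$. All the claims follow from Hurwitz's theorem and from the convergence of the derivatives near this zero. \qed

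\section{Sharp estimates on the partition function}\label{sec:sharp}

We use two results of Doney. If $\ga<1$, then \cite[Th.~B]{Doney97}
\begin{equation}\label{eq:D1}
u_0(n)\sim\frac1{\Gamma(\ga)\,n\,a(n)} .
\end{equation}
If $\ga>1$ and $\delta\in(0,1)$, then \cite{Doney89}, as $N\to\infty$,
\begin{equation}\label{eq:D2}
\bP(\tau_k=N)\sim kK(\lfloor N-mk\rfloor)\quad\text{uniformly in }1\le k\le(1-\delta)N/m
\end{equation}
(for bounded $k$ this is elementary).

Here is the consequence of \eqref{eq:D2} that we need. Suppose that $h\to0$ with $\Re h\le-c|h|$ and $N|h|\ge c\log N$. Then
\begin{equation}\label{eq:jump}
\sum_{k\le(1-\delta)N/m}e^{hk}\,\bP(\tau_k=N)\,\sim\,\frac{K(N)}{h^2}.
\end{equation}
Indeed, in this range $\bP(\tau_k=N)/(kK(N))$ is bounded, and it tends to $1$ uniformly for $k\le N/\sqrt{\log N}$. Furthermore $\sum_{k\ge1}ke^{hk}\sim h^{-2}$ and $\sum_{k\ge1}k|e^{hk}|\le C|h|^{-2}$, and the terms with $k>N/\sqrt{\log N}$ contribute $o(|h|^{-2})$ to the last sum.

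\subsection{The critical window}
\noindent{\it Proof of Theorem~\ref{th:crit}(3).}
Let $\ga<1$. By \eqref{eq:gf2}, $u_h(N)=\sum_{j\ge1}\eta^{j-1}u_0^{*j}(N)$ for $|\eta|<1$, where $*$ denotes convolution. By \eqref{eq:D1} and the Beta integral, for fixed $j$
\begin{equation}\label{eq:conv}
u_0^{*j}(N)\sim\frac1{\Gamma(\ga j)\,N\,a(N)^j}.
\end{equation}
To dominate the series, note that $nu_0(n)\le C/a(N)$ for $n\le N$. Hence for every $t>0$
\[
Nu_0^{*j}(N)=j\sum_{n=1}^Nnu_0(n)\,u_0^{*(j-1)}(N-n)\le\frac{Cj}{a(N)}\,\frac{e^t}{\gp(t/N)^{j-1}} .
\]
If $h=a(N)\xi$ with $|\xi|\le R$ and $t^\ga=4R$, then $|\eta|\le\gp(t/N)/2$ for large $N$. So \eqref{eq:win1} follows by dominated convergence.

Let $\ga>1$ and $h=m(\xi-b_N)/N$. Since $|Z_{N,h}|\le Z_{N,\Re h}$, by Vitali's theorem it is enough to consider real $\xi$. Choose $q\in(1,\min(\ga,2))$ and $\delta\in(0,1)$ with $\delta(\ga-1)<q-1$. The sum in \eqref{eq:jump} is equivalent to $e^{-b_N}/m$, by the definition of $b_N$. On the event $\{\tau_k=N\}$ put $X:=N-mk$. The rest of $Z_{N,h}$ equals
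\begin{equation}\label{eq:rest}
e^{\xi-b_N}\,\bE\big[e^{(b_N-\xi)X/N};\ N\in\tau,\ X<\delta N\big].
\end{equation}
Let $y=N/b_N^2$. If $N\in\tau$ and $|X|>y$, then $|\tau_k-mk|\ge y$ for $k=\lfloor(N-y)/m\rfloor$ or for $k=\lceil(N+y)/m\rceil$. Since $\bE|\tau_k-mk|^q\le Ck$ \cite{vBE}, this has probability at most $N^{1-q+o(1)}$. The weight in the expectation is at most $N^{\delta(\ga-1)+o(1)}$, so this event is negligible. For $|X|\le y$ the weight tends to $1$. By the Renewal Theorem the expectation in \eqref{eq:rest} thus tends to $1/m$, which proves \eqref{eq:win2}. The statement on the zeros follows from Hurwitz's theorem. \qed

\subsection{Beyond the critical window}
\begin{proposition}\label{pr:sectors}
Let $\ga\ne1$ and $\gep\in(0,\theta)$. If $h\to0$ and $|h|/t_N\to\infty$, then
\begin{align}
Z_{N,h}\,&\sim\,\frac{s_h}{\gamma h}\,e^{Ns_h}&&\text{uniformly for }|\arg h|\le\theta-\gep,\label{eq:in}\\
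Z_{N,h}\,&\sim\,\frac{K(N)}{h^2}&&\text{uniformly for }|\arg h|\ge\theta+\gep .\label{eq:out}
\end{align}
\end{proposition}

\noindent{\it Proof of \eqref{eq:in}.}
Write $\ell=\ell_h$. By \eqref{eq:a}, $N/\ell\to\infty$. We invert \eqref{eq:gf2} and move the contour to $\Re s=1/N$. By Proposition~\ref{pr:roots}(2) and periodicity,
\[
u_h(N)=\frac{e^{Ns_h}}{\gp'(s_h)}+\frac1{2\pi i}\int_{1/N-i\pi}^{1/N+i\pi}\frac{e^{Ns}}{\gp(s)-\eta}\dd s .
\]
The first term has modulus at least $c\,e^{cN/\ell}/(\ell|h|)$. In the integral we fix an integer $d>1/\gamma$ and expand
\[
\frac1{\gp-\eta}=\sum_{j=1}^d\frac{\eta^{j-1}}{\gp^j}+\frac{\eta^d}{\gp^d\,(\gp-\eta)} .
\]
The $j$-th term gives $\eta^{j-1}u_0^{*j}(N)$, which is at most $C|h|^{j-1}/(Na(N)^j)$ in modulus. For $\ga<1$ this is \eqref{eq:conv}, and for $\ga>1$ it follows from $u_0\le1$. On the contour $|\gp-\eta|\ge c|h|$, so by \eqref{eq:phi} and \eqref{eq:int} the last term gives at most $C|h|^{d-1}/(Na(N)^d)$. Since $|h|/a(N)\le CN/\ell$, the whole integral is $O((N/\ell)^d/(\ell|h|))$, which is negligible. \qed

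\medskip
For \eqref{eq:out} we need the uniform version of \cite{CNW} announced in the introduction.

\begin{lemma}\label{lem:CNW}
Fix $c_0>0$. Consider the pairs $(h,\ell)$, with $\ell\ge1$ if $\ga<1$ and $\ell=1$ if $\ga\ge1$, such that
\begin{equation}\label{eq:hyp}
|\eta|\le a(\ell)/c_0\qquad\text{and}\qquad|\gp(s)-\eta|\ge c_0\,(a(\ell)+\gp(|s|))\ \text{ on }\Sigma .
\end{equation}
Then $\eta^2u_h(n)/K(n)\to1$ as $n/\ell\to\infty$, uniformly over these pairs.
\end{lemma}

\noindent{\it Proof.}
Constants depend only on $K(\cdot)$ and $c_0$, unless indicated. Write $u=u_h$ and $U(z)=1/(1-\hK(z)-\eta)$. By \eqref{eq:hyp}, $U$ is holomorphic in the unit disk and continuous on its closure. Taking $s=0$ and $s\to+\infty$ in \eqref{eq:hyp} gives $|\eta|\ge c_0a(\ell)$ and $|1-\eta|\ge c_0$. Hence $|e^h|\le C$ and $\Re h\le Ca(\ell)$. We use twice the identity
\begin{equation}\label{eq:der}
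zU'(z)=z\hK'(z)\,U(z)^2 ,
\end{equation}
which is a classical device in this subject.

\smallskip
\emph{Step 1: small $n$.} For every $A\ge1$ there is $C_A$ such that
\begin{equation}\label{eq:short}
|u(n)|\le\frac{C_A}{na(n)}\qquad\text{for }1\le n\le A\ell .
\end{equation}
This is clear if $\ell=1$. If $\ga<1$, then $a(\ell)\le Aa(n)$ by \eqref{eq:a}, so $|Z_{n,h}|\le Z_{n,CAa(n)}$ and \eqref{eq:win1} applies. In particular $\sum_{n\le\ell}|u(n)|\le C/a(\ell)$.

\smallskip
\emph{Step 2: summability.} We show that there is $\kappa>0$ such that
\begin{equation}\label{eq:tail}
\sum_{n\ge M}|u(n)|\le\frac C{a(\ell)}\Big(\frac\ell M\Big)^\kappa\qquad\text{for }M\ge\ell .
\end{equation}
Let $\|\cdot\|_q$ be the $L^q$ norm on the circle $|z|=e^{-1/M}$, with normalized measure. By the Cauchy--Schwarz inequality and Parseval's identity,
\[
\sum_{M\le n<2M}|u(n)|\le CM^{-1/2}\|zU'\|_2 .
\]
If $\ga\ge1$, both $\|z\hK'\|_2$ and $\sup|U|$ are bounded, so \eqref{eq:tail} holds with $\kappa=1/2$ by summing over dyadic blocks.

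If $\ga<1$, choose $\sigma$ with $\max(\ga,1/2)<\sigma<\min(1,\ga+1/2)$. Put $1/q_1=1-\sigma$ and $1/q_2=\sigma-1/2$, so that $1/q_1+1/q_2=1/2$. Since $nK(n)\le Ca(n)$ and $\ga/\sigma<1$, the Hausdorff--Young inequality gives
\[
\|z\hK'\|_{q_1}\le\Big(\sum_n\big(nK(n)e^{-n/M}\big)^{1/\sigma}\Big)^\sigma\le CM^\sigma a(M).
\]
Since $2q_2\ga>1$, \eqref{eq:hyp} and \eqref{eq:int} give $\|U^2\|_{q_2}\le C\ell^{1/2-\sigma}a(\ell)^{-2}$. By \eqref{eq:der} and H\"older's inequality,
\[
\sum_{M\le n<2M}|u(n)|\le\frac C{a(\ell)}\Big(\frac M\ell\Big)^{\sigma-1/2}\frac{a(M)}{a(\ell)} .
\]
Potter's bounds and a dyadic sum now yield \eqref{eq:tail} with $\kappa=(\ga+1/2-\sigma)/2$.

Thus $\sum_n|u(n)|\le C/a(\ell)$ and $\sum_nu(n)=U(1)=-1/\eta$. The sequence $w:=\eta^2\,u*u$ therefore satisfies
\begin{equation}\label{eq:w}
\sum_iw(i)=1,\qquad\sum_i|w(i)|\le C,\qquad\sum_{i\ge M}|w(i)|\le C(\ell/M)^\kappa\quad(M\ge2\ell).
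\end{equation}

\smallskip
\emph{Step 3: pointwise estimates.} For $n$ large, so that $K(n)>0$, put $x(n):=\eta^2u(n)/K(n)$. The $n$-th coefficient of \eqref{eq:der} gives
\[
x(n)=\sum_{0\le i<n/2}\frac{(n-i)K(n-i)}{nK(n)}\,w(i)+\sum_{1\le j\le n/2}\frac{jK(j)}{nK(n)}\,w(n-j)=:S_1(n)+S_2(n).
\]
The ratio in $S_1(n)$ is bounded, and as $n/\ell\to\infty$ it tends to $1$ uniformly for $i\le\sqrt{n\ell}$. By \eqref{eq:w}, $S_1(n)$ is bounded and tends to $1$.

For $j\le n/2$ we have
\[
|w(n-j)|\le2|\eta|^2\sum_i|u(i)|\,\max_{n/4\le i\le n}|u(i)|\le\frac{CK(n)}{a(\ell)}\max_{n/4\le i\le n}|x(i)| .
\]
By the second bound in \eqref{eq:a}, therefore,
\begin{equation}\label{eq:S2}
|S_2(n)|\le C\,\frac{a(n)}{a(\ell)}\max_{n/4\le i\le n}|x(i)| .
\end{equation}
Fix $A$ so large that the factor in front of the maximum is at most $1/2$ for all $n\ge A\ell$. By \eqref{eq:short}, $|x(i)|\le C_A'$ for $A\ell/4\le i\le A\ell$ (for $\ga<1$ use $iK(i)\ge ca(i)$). Hence $X_n:=\max_{A\ell/4\le i\le n}|x(i)|$ satisfies $X_n\le\max(C_A',\,C+X_n/2)$, and it is bounded uniformly. Going back to \eqref{eq:S2}, we find $S_2(n)\to0$ as $n/\ell\to\infty$. \qed

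\medskip
\noindent{\it Proof of \eqref{eq:out}.}
If $\ga<1$, apply Lemma~\ref{lem:CNW} with $\ell=\ell_h$. Its hypothesis is Proposition~\ref{pr:roots}(1). If $\ga>1$, apply \eqref{eq:jump} with $\delta=1/2$. The events $\{\tau_k=N\}$ are disjoint, so the remaining terms add up to at most $e^{N\Re h/2m}$. This is $o(K(N))$ because $N|h|/\log N\to\infty$. \qed

\section{The distribution of the zeros}\label{sec:zeros}

We use the following compactness property \cite[Th.~4.1.9]{Hor}. A sequence of subharmonic functions on a domain, locally uniformly bounded above, either tends to $-\infty$ locally uniformly or has a subsequence that converges in $L^1_{\rm loc}$ to a subharmonic function. Recall also that, for a holomorphic $f\not\equiv0$, the measure $\Delta\log|f|/2\pi$ counts the zeros of $f$.

\medskip
\noindent{\it Proof of Theorem~\ref{th:macro}.}
The function $\rho(\cdot)$ is continuous. Indeed it is lower semicontinuous by compactness, and upper semicontinuous by the open mapping theorem.

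The set $\cD$ is open and contains $\{\Re h<0\}$. On its compact subsets \eqref{eq:hyp} holds with $\ell=1$, which gives the first half of \eqref{eq:macro}. The function $e^{-h}(1-e^h)^2Z_{N,h}/K(N)$ is a polynomial in $e^h$. By the maximum principle, its convergence to $1$ is thus uniform on $\{\Re h\le-1\}$.

If $h_0\in\cL$, choose $\rho_1\in(\rho(h_0),1)$ such that $z_{h_0}$ is the only root in $\{|z|\le\rho_1\}$. By Rouch\'e's theorem there is still exactly one root there for $h$ near $h_0$, so $\cL$ is open. The residue theorem applied to \eqref{eq:gf} gives
\[
Z_{N,h}=\frac{z_h^{-N-1}}{e^h\hK'(z_h)}+O\big(|e^{-h}|\,\rho_1^{-N}\big).
\]
Since $\hK(0)=0$ and $\hK'(0)>0$, the same argument works uniformly on a half-plane $\{\Re h\ge C\}$, with $\rho_1$ small. This proves \eqref{eq:macro}. It also shows that $\cC$ is compact and that $\cZ_N$ is eventually contained in any neighborhood of $\cC$. For $h>0$ the positive root is simple, and it is the only minimal one because $K(1)>0$. Hence $\cC\cap\R=\{0\}$.

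Let us show that every nonempty open set $O$ disjoint from $\cD$ meets $\cL$. The image under $\hK$ of the open disk is dense in that of the closed disk. So we may shrink $O$ in such a way that $\rho\le\rho_1<1$ on $O$. We may also assume that $e^{-h}$, for $h\in O$, is none of the finitely many critical values of $\hK$ on $\{|z|\le\rho_1\}$. Choose $h_0\in O$ at which the number $j$ of minimal roots is smallest. Near $h_0$ the minimal roots are among the holomorphic continuations $z_1(h),\ldots,z_j(h)$ of these roots. By the choice of $h_0$, all $j$ remain minimal. If $j\ge2$, then $z_2/z_1$ has modulus one, so it is a constant $\omega\ne1$. Then $\hK(\omega z)\equiv\hK(z)$, contrary to $K(1)>0$. Thus $h_0\in\cL$, and (1) is proven.

The functions $g_N=N^{-1}\log|Z_{N,\cdot}|$ are subharmonic and bounded above by $\max(\Re h,0)$. They converge to $\F$ on the dense open set $\cD\cup\cL$. Moreover $\limsup_Ng_N\le\F$ everywhere, because \eqref{eq:gf} is holomorphic for $|z|<\rho(h)$. Let $g$ be a subharmonic $L^1_{\rm loc}$ limit point. Then $g\le\F$ almost everywhere, and $g=\F$ on a dense set. As $g$ is upper semicontinuous and $\F$ is continuous, $g\ge\F$ everywhere. Hence $g_N\to\F$ in $L^1_{\rm loc}$. Taking Laplacians gives $\mu_N\to\mu$, and no mass is lost because the zeros stay in a compact set.

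The support of $\mu$ is contained in $\cC$. Conversely, let $h_0\in\cC$ and suppose that $\F$ is harmonic near $h_0$. If $\rho(h_0)=1$, then $\F$ has a minimum at $h_0$, so it vanishes nearby. This is impossible, since $h_0\notin\cD$ is a limit of points where $\rho<1$. If $\rho(h_0)<1$, let $z_0$ be any minimal root. The function
\[
z\longmapsto\F\big(-\log\hK(z)\big)+\log|z|
\]
is harmonic and non-negative near $z_0$, and it vanishes at $z_0$. So it vanishes identically, and every $z$ near $z_0$ is a minimal root for the corresponding $h$. At $h_0$ there are at least two minimal roots, counted with multiplicity. The same is then true for all $h$ near $h_0$, which contradicts (1). So the support is $\cC$. In particular every disk centered on $\cC$ eventually contains a zero, and the Hausdorff convergence follows. \qed

\medskip
\noindent{\it Proof of Theorem~\ref{th:crit}(1) and (2).}
If (1) failed, there would be a sequence of zeros with $h\to0$ and $|h|/t_N\to\infty$ in one of the sectors of Proposition~\ref{pr:sectors}. That proposition excludes this.

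For (2) put $\lambda=N\F(r)$. Then $\lambda\to\infty$, and $\lambda/\log N\to\infty$ if $\ga>1$. Consider the subharmonic functions
\[
g_{N,r}(\xi):=\frac1\lambda\log\Big|\frac r{\F(r)}\,Z_{N,r\xi}\Big| .
\]
If $|\arg\xi|<\theta$, then \eqref{eq:in} gives $g_{N,r}(\xi)\to\Re\,\xi^{1/\gamma}$. Since $g_{N,r}(\xi)\le g_{N,r}(R)$ for $|\xi|\le R$, the functions are locally uniformly bounded above.

If $|\arg\xi|>\theta$, then by \eqref{eq:out} the argument of the logarithm is of order $K(N)/(r\F(r))$. For $\ga<1$ this is of order $a(N)/(\lambda a(\ell_r))$, hence between $c\lambda^{-2}$ and $C\lambda^{-1}$. For $\ga>1$ it lies between two powers of $N$. In both cases $g_{N,r}(\xi)\to0$.

Therefore $g_{N,r}$ converges in $L^1_{\rm loc}$ to $g(\xi)=\mathbf 1_{|\arg\xi|<\theta}\,\Re\,\xi^{1/\gamma}$. This function is continuous, and harmonic off the two rays. Across each ray its normal derivative jumps by $|\xi|^{1/\gamma-1}/\gamma$. So $\Delta g/2\pi=\nu$, which proves the vague convergence. Finally \eqref{eq:count} holds because $\nu$ gives mass $1/\pi$ to the unit disk and none to its boundary. \qed

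\section{The Griffiths singularity}\label{sec:G}

Put $R_n(h):=\partial_hZ_{n,h}/Z_{n,h}$, so that $G'=\sum_np^{n-1}R_n$. By factoring the polynomial $Z_{n,h}$ we see that $R_n(h)$ is a sum of $n$ terms, each equal to $1$ or to $1/(1-e^{h_{n,j}-h})$. Hence
\begin{equation}\label{eq:R}
|R_n(h)|\le\frac{Cn}{\min(1,\mathrm{dist}(h,\cZ_n))}.
\end{equation}

We need two facts on the function $E$ in \eqref{eq:win1}. First, it has no real zero, since log-convexity of $Z_{N,\cdot}$ gives $E(\xi)E(-\xi)\ge E(0)^2>0$ for real $\xi$. Second, it has a zero $\zeta$ with $\theta<\arg\zeta<\pi$. To see this, recall from \cite[Th.~1.3 and 1.4]{Pod} that $E$ has finite order and that, as $|\xi|\to\infty$,
\[
E(\xi)=\ga^{-1}\xi^{1/\ga-1}e^{\xi^{1/\ga}}+O(|\xi|^{-2})\ \text{ for }|\arg\xi|\le\theta,\qquad E(\xi)\sim\frac{-\xi^{-2}}{\Gamma(-\ga)}\ \text{ for }\xi<0 .
\]
The second formula prevents $E$ from being a polynomial times the exponential of a polynomial, so $E$ has infinitely many zeros. By the first formula only finitely many of them have $|\arg\xi|\le\theta$. Non-real zeros come in conjugate pairs.

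\medskip
\noindent{\it Proof of Theorem~\ref{th:G}, upper bound.}
We claim that $\mathrm{dist}(\cZ_n,\R)\ge ca(n)$ for all $n$. For $\ga>1$ it is enough to note that $\Im Z_{n,h}\ne0$ if $0<|\Im h|<\pi/n$. For $\ga<1$ take $A$ and $r_0$ from Theorem~\ref{th:crit}(1), with $\gep=\theta/2$. That statement covers the zeros with $Aa(n)\le|h|\le r_0$. For large $n$, the zeros with $|h|\le Aa(n)$ are covered by \eqref{eq:win1}, and those with $|h|\ge r_0$ by Theorem~\ref{th:macro}. The finitely many remaining $Z_{n,\cdot}$ are positive on $\R$.

By \eqref{eq:R} and Cauchy's estimate, $|R_n^{(k-1)}|\le n\,k!\,(C/a(n))^k$ on $\R$. By \eqref{eq:a},
\[
\sum_np^{n-1}\frac n{a(n)^{k}}\le\frac1{a(k)^{k}}\sum_np^{n-1}n\Big(1+\frac nk\Big)^k\le\Big(\frac C{a(k)}\Big)^k .
\]
So $G$ is $C^\infty$ and the last inequality in \eqref{eq:G} holds. By Theorem~\ref{th:macro} every real $h\ne0$ has a complex neighborhood that contains no zero of any $Z_{n,\cdot}$. There the series for $G'$ converges locally uniformly, so $G$ is analytic at $h$. \qed

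\medskip
The lower bound cannot be read off the Taylor coefficients, because the contributions of different $n$ oscillate and \eqref{eq:K} does not control their phases. We use instead that all the poles of $G'$ have positive residues.

\medskip
\noindent{\it Proof of Theorem~\ref{th:G}, lower bound.}
Let $k$ be large. We use the variable $\xi$ defined by $h=x_k+a(k)\xi$. We choose $x_k\in\R$, a point $\zeta$, a real segment $I$ and two bounded domains $W,W'$, with $I\cup\{\zeta\}\subset W$ and $\overline W\subset W'$, as follows.
\begin{itemize}
\item If $\ga<1$, then $x_k=0$ and $\zeta$ is the zero of $E$ found above. Take $\gep>0$ with $\arg\zeta>\theta+2\gep$, and let $I=[-3|\zeta|/2,-|\zeta|]$,
\begin{align*}
W&=\{|\zeta|/2<|\xi|<2|\zeta|,\ |\arg\xi|>\theta+2\gep\},\\
W'&=\{|\zeta|/3<|\xi|<3|\zeta|,\ |\arg\xi|>\theta+\gep\}.
\end{align*}
\item If $\ga>1$, then $x_k=-mb_k/k$, $\zeta=i\pi$, $I=[-1,0]$, and $W,W'$ are the centered disks of radii $4$ and $5$.
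\end{itemize}
In both cases $I$ corresponds to a subset of $[-Ct_k,0]$. By Theorem~\ref{th:crit}(3), $Z_{k,\cdot}$ has a zero whose $\xi$-coordinate tends to $\zeta$.

\smallskip
\emph{Step 1: there are $O(k)$ poles.} For $\xi\in W'$ we have $ct_k\le|h|\le Ct_k$, and $|\arg h|$ exceeds $\theta$ by a fixed amount. Since $t_n$ is regularly varying with negative index, Theorem~\ref{th:crit}(1) provides a constant $B\ge1$ such that $Z_{n,\cdot}$ has no zero in $W'$ for $n\ge Bk$.

For $n\le Bk$ and fixed $R$ we have
\[
\sup_{|\xi|\le R}|Z_{n,x_k+a(k)\xi}|\le Z_{n,x_k+a(k)R}\le CZ_{n,x_k}.
\]
For $\ga<1$ the last inequality follows from $a(k)\le Ba(n)$ and \eqref{eq:win1}. For $\ga>1$ it follows from $na(k)\le C$. By Jensen's formula each of these $Z_{n,\cdot}$ has a bounded number of zeros in $W'$.

Let $\xi_1,\ldots,\xi_M$ be the list, with multiplicity, of the zeros in $W'$ of all the $Z_{n,\cdot}$, and let $n_i$ be the index $n$ that produces $\xi_i$. Then $M\le Ck$. By the description of $R_n$ given before \eqref{eq:R}, on $W$ we have
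\begin{equation}\label{eq:f}
f(\xi):=a(k)\sum_np^{n-1}R_n(x_k+a(k)\xi)=\sum_{i=1}^M\frac{p^{n_i-1}}{\xi-\xi_i}+f_0(\xi),
\end{equation}
with $f_0$ holomorphic and $|f_0|\le C\sum_nnp^{n-1}\le C$. On $I$, the function $f$ is the derivative of $\xi\mapsto G(x_k+a(k)\xi)$.

\smallskip
\emph{Step 2: propagation of smallness.} Define $\beta\ge0$ by
\[
\sup_{\xi\in I}\big|G^{(k)}(x_k+a(k)\xi)\big|=k!\,(\beta/a(k))^k .
\]
We have to show that $\beta\ge c$, so we may assume $\beta\le1$. Let $T$ be the Taylor polynomial of degree $k-2$ of $f$ at a point of $I$. Then $|f-T|\le C^k\beta^k$ on $I$. Since $0\le R_n\le n$ on $\R$, we have $|f|\le C$ on $I$, and so $|T|\le C^k$ on $I$. By Bernstein's lemma \cite[Th.~5.5.7]{Ran}, $|T|\le C^k$ on $W$, with a larger $C$.

Put $Q(\xi)=\prod_{i\le M}(\xi-\xi_i)$. By \eqref{eq:f}, $\Phi:=(f-T)Q$ is holomorphic on $W$, with $|\Phi|\le C^k$ on $W$ and $|\Phi|\le C^k\beta^k$ on $I$. Fix $t>0$ such that the closed disk of center $\zeta$ and radius $2t$ lies in $W\setminus I$. On this disk the harmonic measure of $I$ in $W\setminus I$ is at least some $\omega>0$, which does not depend on $k$. By the two-constants theorem \cite[Th.~4.3.7]{Ran},
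\begin{equation}\label{eq:Phi}
|\Phi(\xi)|\le C^k\beta^{\omega k}\qquad\text{for }|\xi-\zeta|\le2t .
\end{equation}

\smallskip
\emph{Step 3: the residues.} For every real $d$, the average of $\log|t'-d|$ over $t'\in[t,2t]$ is at least $\log(t/2e)$. So there is $t'\in[t,2t]$ such that, on the circle $|\xi-\zeta|=t'$,
\[
|Q(\xi)|\ge\prod_{i\le M}\big|t'-|\xi_i-\zeta|\big|\ge(t/2e)^M\ge C^{-k}.
\]
This circle surrounds a zero of $Z_{k,\cdot}$, and all the residues in \eqref{eq:f} are positive. By \eqref{eq:Phi},
\[
p^{k-1}\le\frac1{2\pi i}\oint_{|\xi-\zeta|=t'}(f-T)(\xi)\dd\xi\le C^k\beta^{\omega k}.
\]
Hence $\beta\ge(p/C)^{1/\omega}$, which gives the first inequality in \eqref{eq:G}. Since $a(k)\to0$ and $t_k\to0$, this inequality rules out analyticity at $0$. \qed

\section{Examples and further considerations}\label{sec:ex}

For the special law of \cite{GG}, the zeros accumulate only on the boundary of the region where $\F>0$. We can say exactly when this happens.

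\begin{proposition}\label{pr:univ}
Assume \eqref{eq:K}. Then $\F$ vanishes on $\cC$ if and only if $\hK$ is injective on the open unit disk. In this case $\mu$ is the image of the uniform probability on $[0,2\pi)$ under $y\mapsto-\log\hK(e^{iy})$.
\end{proposition}

\noindent{\it Proof.}
If $\hK$ is injective, then $\rho(h)<1$ implies $h\in\cL$. By Jensen's formula, for $t<1$,
\[
\frac1{2\pi}\int_0^{2\pi}\log\big|1-e^h\hK(te^{iy})\big|\dd y=\max(\F(h)+\log t,\,0).
\]
Take Laplacians and let $t\nearrow1$. This identifies $\mu$, since $\hK$ does not vanish on the unit circle, by injectivity and the open mapping theorem.

If $\hK$ is not injective, let $t\in(0,1)$ be the radius of the largest centered open disk on which it is injective. By compactness, $\{|z|\le t\}$ contains a critical point or two distinct points with the same image. By the open mapping theorem these points have modulus $t$, and their image is not attained in $\{|z|<t\}$. In particular this image is not $0$, so it equals $e^{-h}$ for some $h$. Then $h\in\cC$ and $\F(h)=-\log t>0$. \qed

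\subsection{Pure power laws}
Suppose that $nK(n)$ is non-increasing. Then
\[
(1-z)\hK'(z)=K(1)-\sum_{n\ge1}\big(nK(n)-(n+1)K(n+1)\big)z^n
\]
has positive real part in the open disk. So $\hK$ is close-to-convex, hence injective \cite[\S~2.6]{Duren}. This covers the special law of \cite{GG}. It also covers the weights $K(n)\propto n^{-1-\ga}$ of the Poland--Scheraga model, for every $\ga>0$. In these cases the zeros fill the curve $-\log\hK(e^{iy})$, with uniform density in $y$.

\subsection{Zeros inside the localized region}
If $K(2)>2K(1)$, then $\hK$ is not injective, by Bieberbach's inequality \cite[\S~2.2]{Duren}. By Proposition~\ref{pr:univ} and Theorem~\ref{th:macro}, a positive fraction of the zeros then accumulates in the open set $\{\F>0\}$. Any law satisfying \eqref{eq:K} can be brought into this class by moving mass from $n=1$ to $n=2$. So the global picture is not determined by the tail of $K(\cdot)$, whereas the angle of the zeros, the counting formula \eqref{eq:count} and the order of the Griffiths singularity are.

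\end{document}
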